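\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newcommand\CC{\mathbb C}
\newcommand\DD{\mathcal D}
\newcommand\ZZ{\mathcal Z}
\newcommand\RR{\mathcal R}
\newcommand\II{\mathbf I}
\newcommand\Kh{\widehat K}
\DeclareMathOperator{\diag}{diag}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[The Algebra of a Gegenbauer Matrix Weight]{The Algebra of Differential Operators for a Gegenbauer Matrix Weight.\\ A short proof.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we give a short, self-contained proof of Zurri\'an's structure theorem for the algebra $\DD(W)$ of a $2\times2$ matrix weight of Gegenbauer type. Every element of $\DD(W)$ commutes with an explicit operator of order four. One coefficient of this commutator gives a first order equation for the leading coefficient, and reading that equation at $x=\infty$ and at $x=1$ determines the algebra. The presentation by two generators, the center, and the failure of flatness over the center then follow from computations with $2\times2$ polynomial matrices. We also prove directly that Tirao's Hermite weight has the same algebra, and we correct one of the defining relations.
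\end{abstract}

\maketitle

\section{Introduction}

Orthogonal polynomials with matrix values go back to M.G. Krein \cite{K49}. The question of when they are eigenfunctions of a second order differential operator, answered in the scalar case by S. Bochner \cite{B29}, was raised for matrices by A.J. Dur\'an \cite{D97}. All the operators, of any order, that have the orthogonal polynomials of a weight $W$ as eigenfunctions form an algebra $\DD(W)$, see \cite{CG06,GT07}. The first noncommutative one to be determined, by J.A. Tirao in \cite{T11}, belongs to a weight of Hermite type. The second, determined by I. Zurri\'an in \cite{Z17}, belongs to the weight
\begin{equation}\label{weight}
W(x)=W_{p,n}=(1-x^2)^{\frac n2-1}
\begin{pmatrix} p\,x^2+n-p&-nx\\ -nx&(n-p)x^2+p\end{pmatrix},\qquad x\in(-1,1),
\end{equation}
of \cite{PZ16}, where $p$ and $n$ are real and $0<p<n/2$. We give a new proof of his result.

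\begin{thm*}
Let $W=W_{p,n}$ with $0<p<n/2$.
\begin{enumerate}
\item Each nonzero $D\in\DD(W)$ has even order, and its leading coefficient has degree equal to that order. Four operators $D_1,\dots,D_4$ of order two generate $\DD(W)$.
\item The algebra is also generated by two operators $A,B$ of order two, with defining relations
\begin{equation}\label{rel}
\begin{aligned}
B^2A&=AB^2,&\qquad BA^2&=2ABA-A^2B+B,\\
BAB&=2AB^2-A^3+A,& B^3&=ABA.
\end{aligned}
\end{equation}
\item For all $(p,n)$ it is isomorphic to the algebra of the Hermite weight of \cite{T11}.
\item Its center $\ZZ(W)$ is generated by two operators, of orders four and six, and is the coordinate ring of the singular rational curve $x^3-y^2=(n-2p)\,xy$.
\item As a $\ZZ(W)$-module, $\DD(W)$ is finitely generated and torsion-free, but neither flat nor projective.
\item $\DD(W)$ is the centralizer of $\ZZ(W)$ in the matrix Weyl algebra.
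\end{enumerate}
\end{thm*}

The last relation in \eqref{rel} differs from the one printed in the arXiv version of \cite{Z17}. Remark \ref{misprint} shows that the printed one cannot be right.

The difficulty lies in (1), where operators of arbitrary order must be controlled. In \cite{Z17} this is done by inserting all the coefficients of the orthogonal polynomials in the eigenvalue equation and analyzing the resulting identities in two variables. That proof also uses the classification of the operators of order at most two from \cite{PZ16}.

The closest work to ours is the shorter derivation by W.R. Casper \cite{C18}. He realizes both the Gegenbauer and the Hermite weight as Darboux transforms of scalar weights, whose algebras are known by \cite{M05}. Conjugating the operators that preserve the kernel of the Darboux operator gives a subalgebra of $\DD(W)$, and a separate generation result \cite[Proposition 1.0.5]{C18} is used to reach the whole algebra. The weight \eqref{weight} is also an example in the general theory of Casper and Yakimov \cite[Section 6.3]{CY22}, and the effect of Darboux transformations on $\DD(W)$ is studied further in \cite{BP23}.

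We take from \cite{C18} the first order factorizations and the idea of viewing $\DD(W)$ inside matrices over a polynomial ring. In the Gegenbauer case the factorization only serves to write operators down. The proof that there are no others is Lemma \ref{key}, which is our main contribution. It needs no description of the scalar algebra, no kernel condition, no generation theorem and no prior classification in low order. Comparing top coefficients in a commutator is a classical device, see \cite{BC23}. The point here is to apply it to a central operator which, up to terms of order two, is the square of a second order operator with scalar leading coefficient. Apart from the differential equations of the classical Gegenbauer and Hermite polynomials and standard commutative algebra, everything we use is proved below.

\smallskip

The paper is arranged as follows. Section \ref{Pre} fixes the notation. In Section \ref{Geg} we construct the orthogonal polynomials and the operators $D_1,\dots,D_4$. Section \ref{Ord} contains the key lemma and the proof of (1). In Section \ref{Str} we identify $\DD(W)$ with an algebra of polynomial matrices and obtain (2) and (3). Parts (4) and (5) are proved in Section \ref{Cen}, and (6) in Section \ref{Weyl}.

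\section{Preliminaries}\label{Pre}

The material of this section is standard, see \cite{GT07}. We write $M_N$ for the complex $N\times N$ matrices and $E_{ij}$ for the matrix units, and we identify scalars with multiples of $\II$. A weight $W$ of size $N$ defines on $M_N[x]$ the form $(P,H)=\int PWH^*\,dx$. For $w\ge0$, let $Q_w$ be the unique monic polynomial of degree $w$ that is orthogonal to all polynomials of lower degree.

The Weyl algebra $\mathbf D$ consists of the operators $D=\sum_{i=0}^s\partial^iF_i$ with $F_i\in M_N[x]$. They act on the right: $PD=\sum_iP^{(i)}F_i$ and $P(DE)=(PD)E$. If $F_s\ne0$, then $s$ is the order of $D$ and $F_s$ is its leading coefficient. When $D$ and $E$ have orders $s$ and $t$, the coefficient of $\partial^{s+t}$ in $DE$ is the product of their leading coefficients. In particular, an operator whose leading coefficient has nonzero determinant is not a zero divisor. We put
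$$
\DD(W)=\{D\in\mathbf D:\ Q_wD=\Lambda_w(D)Q_w\ \text{ with }\Lambda_w(D)\in M_N,\ \text{ for all }w\ge0\}.
$$
The $Q_w$ form a basis of $M_N[x]$ as a left $M_N$-module. Hence $D\mapsto(\Lambda_w(D))_{w\ge0}$ is an injective homomorphism, and an element of $\DD(W)$ with scalar eigenvalues is central. Moreover the elements of $\DD(W)$ do not raise degrees, so applying them to $1,x,x^2,\dots$ shows that $\deg F_i\le i$.

We will use two formulas for a first order operator $\partial F_1+F_0$ with $F_0$ constant:
\begin{align}
(\partial F_1+F_0)(\partial G_1+G_0)&=\partial^2F_1G_1+\partial\big((F_1'+F_0)G_1+F_1G_0\big)+F_0G_0,\label{prod}\\
\big(P(\partial F_1+F_0),H\big)&=\int P\Big(\big(F_0W-(F_1W)'\big)H^*-F_1W(H')^*\Big)\,dx.\label{parts}
\end{align}
The second is integration by parts, and holds when $PF_1WH^*$ vanishes at the ends of the interval.

\section{The Gegenbauer Weight and its Operators}\label{Geg}

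Let $W$ be the weight \eqref{weight}. Put $q=n-p$, $c=q-p>0$, and
$$
J=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad K=\diag(p,q),\qquad \Kh=JKJ+1=\diag(q+1,p+1).
$$
Consider the operators
$$
\nu=\partial(x+J)+K,\qquad \mu=\partial(x-J)+\Kh,\qquad \ell=\partial^2(x^2-1)+\partial(n+2)x.
$$
Since $K+\Kh=n+1$, $J\Kh=KJ+J$ and $\Kh J=JK+J$, formula \eqref{prod} gives
\begin{equation}\label{L}
\nu\mu=\ell+K\Kh,\qquad L:=\mu\nu=\partial^2(x^2-1)+\partial\big((n+2)x+2J\big)+K\Kh .
\end{equation}
Let $g_w$ be the monic Gegenbauer polynomials, orthogonal for $\rho=(1-x^2)^{n/2}$. They satisfy $g_w\ell=w(w+n+1)g_w$.

\begin{lem}\label{darboux}
For all $w\ge0$ we have $g_w\nu=(w+K)Q_w$ and $Q_w\mu=(w+\Kh)g_w$.
\end{lem}

\begin{proof}
From $W=(1-x^2)^{n/2-1}(x-J)K(x-J)$ we get
$$
(x+J)W=-\rho K(x-J),\qquad KW-\big((x+J)W\big)'=\rho K\Kh .
$$
As $\rho(\pm1)=0$, formula \eqref{parts} reads $(g_w\nu,H)=K\int g_w\,\rho\,(H\mu)^*dx$. This vanishes if $\deg H<w$. Since $g_w\nu$ has degree $w$ and invertible leading coefficient $w+K$, the first identity follows. The second follows from the first and $g_w\nu\mu=(w+K)(w+\Kh)g_w$.
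\end{proof}

By the lemma, for every $X\in M_2[\ell]$ the operator $\mu X\nu$ lies in $\DD(W)$, and
\begin{equation}\label{eig}
\Lambda_w(\mu X\nu)=(w+\Kh)\,X\big(w(w+n+1)\big)\,(w+K).
\end{equation}
In particular $\DD(W)$ contains the second order operators
$$
D_1=\mu E_{11}\nu,\qquad D_2=\mu E_{22}\nu,\qquad D_3=\mu E_{21}\nu,\qquad D_4=\mu E_{12}\nu,
$$
and $L=D_1+D_2$. Comparing eigenvalues, one sees that these are the operators $D_i$ of \cite{PZ16,Z17}.

Finally, let $C_1=(\mu J\nu)^2=(D_3+D_4)^2$. By \eqref{eig},
\begin{equation}\label{gamma}
\Lambda_w(C_1)=(w+p)(w+p+1)(w+q)(w+q+1)\,\II,
\end{equation}
so $C_1$ is central in $\DD(W)$. From $J(\nu\mu)J=\nu\mu+c(E_{11}-E_{22})$ we obtain
\begin{equation}\label{C1}
C_1=L^2+c\,(D_1-D_2).
\end{equation}

\section{The Order of the Operators}\label{Ord}

\begin{lem}\label{key}
Let $D\in\DD(W)$ have order $s$ and leading coefficient $F$. Then
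\begin{equation}\label{ode}
(x^2-1)F'-s\,xF=JF-FJ .
\end{equation}
Consequently $\deg F=s$ and $s$ is even.
\end{lem}

\begin{proof}
Write $D=\partial^sF+\partial^{s-1}F_{s-1}+\cdots$, with $F_{-1}=0$. Since $L$ has scalar leading coefficient, $[D,L]=DL-LD$ has order at most $s+1$. By \eqref{L}, the coefficients of $\partial^{s+1}$ in $DL$ and in $LD$ are, respectively,
$$
(x^2-1)(2F'+F_{s-1})+F\big((n+2)x+2J\big),\qquad
(x^2-1)F_{s-1}+\big(2sx+(n+2)x+2J\big)F .
$$
Their difference is $2G$, where $G=(x^2-1)F'-sxF+FJ-JF$. Now $C_1$ is central, so \eqref{C1} gives
$$
0=[D,L]\,L+L\,[D,L]+c\,[D,D_1-D_2].
$$
The last term has order at most $s+2$. Therefore the coefficient of $\partial^{s+3}$ on the right is $4(x^2-1)G$, and \eqref{ode} follows.

If $Mx^d$ is the top term of $F$, the coefficient of $x^{d+1}$ in \eqref{ode} says that $(d-s)M=0$. Thus $d=s$.

Next write $F=(x-1)^kH$ with $H(1)\neq0$. Dividing \eqref{ode} by $(x-1)^k$ and setting $x=1$, we find
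$$
(2k-s)H(1)=JH(1)-H(1)J .
$$
The eigenvalues of $J$ are $\pm1$, so those of $Y\mapsto JY-YJ$ are $0$ and $\pm2$. Hence $s$ is even.
\end{proof}

\begin{thm}\label{span}
The operators $\II$ and $L^kD_i$, for $k\ge0$ and $1\le i\le4$, span $\DD(W)$. In particular $D_1,\dots,D_4$ generate $\DD(W)$, and
$$
\DD(W)=\CC\,\II+\mu\,M_2[\ell]\,\nu .
$$
\end{thm}

\begin{proof}
We use induction on the order $s$ of $D\in\DD(W)$. Let $F$ be the leading coefficient of $D$.

If $s=0$, then $D=F$ is a constant matrix, and it commutes with $J$ by \eqref{ode}. Since $Q_1$ is monic, $\Lambda_1(F)=F$. So $F$ also commutes with $Q_1=x+(1+K)^{-1}J$, and hence with $K$. As $p\ne q$, the matrix $F$ is scalar.

If $s>0$, then $s=2r$ by Lemma \ref{key}. Let $M$ be the coefficient of $x^s$ in $F$. The operator $L^{r-1}\mu M\nu$ has order $s$, and its leading coefficient is
$$
(x^2-1)^{r-1}(x-J)M(x+J)=Mx^s+\cdots .
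$$
Thus the coefficient of $\partial^s$ in $D-L^{r-1}\mu M\nu$ has degree less than $s$. By Lemma \ref{key} it is zero, and the inductive hypothesis applies.

The last assertion follows from \eqref{eig} and $L^k\mu M\nu=\mu(\ell+K\Kh)^kM\nu$.
\end{proof}

\section{Structure of the Algebra}\label{Str}

Put $u=\big(\ell+p(q+1)\big)/c$. Then $\CC[\ell]=\CC[u]$ is a polynomial ring, and $\nu\mu=cU$ with $U=\diag(u,u+1)$. We define
$$
\RR=\CC\,\II+M_2[u]\,U\subset M_2[u].
$$

\begin{prop}\label{model}
There is an algebra isomorphism $\Phi:\DD(W)\to\RR$ such that $\Phi(t+\mu X\nu)=t+cXU$ for $t\in\CC$ and $X\in M_2[u]$.
\end{prop}

\begin{proof}
We have $(t+\mu X\nu)\mu=\mu(t+cXU)$, and $\mu$ is not a zero divisor. By Theorem \ref{span}, the rule $D\mu=\mu\,\Phi(D)$ therefore defines an injective homomorphism with image $\RR$.
\end{proof}

Let $A=(D_1+D_2)/c$ and $B=(D_3+D_4)/c$, so that
$$
\Phi(A)=U=\begin{pmatrix}u&0\\0&u+1\end{pmatrix},\qquad
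\Phi(B)=V:=JU=\begin{pmatrix}0&u+1\\u&0\end{pmatrix}.
$$

\begin{thm}\label{pres}
The algebra $\DD(W)$ is generated by $A$ and $B$, with defining relations \eqref{rel}.
\end{thm}

\begin{proof}
We have $V^2-U^2=(E_{11}-E_{22})U$ and $[U,V]=(E_{21}-E_{12})U$. This means that $D_1-D_2=c(B^2-A^2)$ and $D_3-D_4=c[A,B]$, so $A$ and $B$ generate. The relations \eqref{rel} follow from
$$
V^2=u(u+1)\II,\quad [U,[U,V]]=V,\quad VUV=u(u+1)\diag(u+1,u),\quad UVU=u(u+1)V.
$$

Let $\mathcal F$ be the algebra on generators $\alpha,\beta$ subject to \eqref{rel}, with $\alpha,\beta$ in place of $A,B$. As in \cite{Z17}, consider the left $\CC[\alpha]$-submodule spanned by $1,\beta,\beta\alpha,\beta^2$. The four relations say that it contains $\beta^2\alpha$, $\beta\alpha^2$, $\beta\alpha\beta$ and $\beta^3$. So it is a right ideal containing $1$, and it equals $\mathcal F$.

To see that the surjection $\mathcal F\to\RR$ is injective, suppose that
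$$
f_0(U)+f_1(U)V+f_2(U)VU+f_3(U)V^2=0
$$
for some polynomials $f_i$. The first row, and the second row with $u$ replaced by $u-1$, give
$$
f_0(u)+u(u\pm1)f_3(u)=0,\qquad f_1(u)+(u\pm1)f_2(u)=0
$$
for both signs. Hence all the $f_i$ vanish.
\end{proof}

\begin{remark}\label{misprint}
In the arXiv version of \cite{Z17} the normalizing factor $c=n-2p$ is misprinted as $2n-p$, and the fourth relation appears as $B^3=2A^2B-ABA$. No choice of generators makes the latter a presentation of $\DD(W)$. Indeed, the first and third relations give $\beta^3\alpha=(\beta\alpha\beta)\beta=2\alpha\beta^3-\alpha^3\beta+\alpha\beta$. Substituting $\beta^3=2\alpha^2\beta-\alpha\beta\alpha$ and using the second relation, we get $\alpha^2[\alpha,\beta]+\alpha\beta=0$. The commutator of $\alpha$ with this identity is $\alpha^2\beta+\alpha[\alpha,\beta]=0$, whence $(\alpha^3-\alpha)\beta=0$. The third relation now yields $(\alpha^3-\alpha)^2=0$. The algebra is still spanned over $\CC[\alpha]$ by $1,\beta,\beta\alpha,\beta^2$, so it would be finite dimensional.
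\end{remark}

The algebra $\RR$ does not involve $p$ or $n$, so all the algebras $\DD(W_{p,n})$ are isomorphic. We now show that $\RR$ is also the algebra of the weight studied in \cite{T11}.

\begin{thm}\label{hermite}
Let $a\in\CC\setminus\{0\}$ and $\widetilde W(x)=e^{-x^2}\left(\begin{smallmatrix}1+|a|^2x^2&ax\\ \bar ax&1\end{smallmatrix}\right)$ for $x\in\mathbb R$. Then $\DD(\widetilde W)\cong\RR$.
\end{thm}

\begin{proof}
After conjugating by a constant diagonal unitary matrix we may assume $a>0$. Put $\kappa=2/a^2$ and
$$
F=\begin{pmatrix}0&-a/2\\-1/a&x\end{pmatrix},\qquad
\tilde\nu=\partial F+\diag(1,\kappa),\qquad
\tilde\mu=\partial\begin{pmatrix}x&a/2\\1/a&0\end{pmatrix}+\diag(\kappa+1,1).
$$
By \eqref{prod}, $\tilde\nu\tilde\mu=\tilde\ell+\diag(\kappa+1,\kappa)$, where $\tilde\ell=-\frac12\partial^2+\partial x$. The monic Hermite polynomials satisfy $h_w\tilde\ell=wh_w$. Moreover
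$$
F\widetilde W=-e^{-x^2}\begin{pmatrix}a^2x/2&a/2\\1/a&0\end{pmatrix},\qquad
\diag(1,\kappa)\widetilde W-(F\widetilde W)'=e^{-x^2}\diag(1+a^2/2,\kappa),
$$
so by \eqref{parts} the polynomial $h_w\tilde\nu$ is orthogonal to all polynomials of lower degree. In this proof we write $u=w+\kappa$. As in Lemma \ref{darboux}, the monic orthogonal polynomials of $\widetilde W$ satisfy
$$
h_w\tilde\nu=\diag(1,u)\widetilde Q_w,\qquad \widetilde Q_w\tilde\mu=\diag(u+1,1)h_w .
$$
Thus the operators in $\CC\II+\tilde\mu M_2[\tilde\ell]\tilde\nu$ belong to $\DD(\widetilde W)$, and their eigenvalues fill the set
$$
\mathcal E=\CC\,\II+\diag(u+1,1)\,M_2[u]\,\diag(1,u).
$$

Conversely, let $D\in\DD(\widetilde W)$. Since $\deg F_i\le i$ for its coefficients, we have $x^wD=\Lambda(u)x^w+\Gamma(u)x^{w-1}+\cdots$ with $\Lambda,\Gamma\in M_2[u]$, and $\Lambda(u)$ is the eigenvalue of $D$. The formula for $h_w\tilde\nu$ shows that the coefficient of $x^{w-1}$ in $\widetilde Q_w$ is
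$$
S(u)=-(u-\kappa)\Big(\frac a2E_{12}+\frac1{au}E_{21}\Big).
$$
Comparing coefficients of $x^{w-1}$ in $\widetilde Q_wD=\Lambda(u)\widetilde Q_w$ gives
$$
\Gamma(u)+S(u)\Lambda(u-1)=\Lambda(u)S(u)
$$
for all $w\ge1$, hence as an identity of rational functions. Taking residues at $u=0$, we get $E_{21}\Lambda(-1)=\Lambda(0)E_{21}$. That is, $\Lambda_{12}(0)=\Lambda_{12}(-1)=0$ and $\Lambda_{11}(-1)=\Lambda_{22}(0)$, which says that $\Lambda\in\mathcal E$.

Therefore $\DD(\widetilde W)\cong\mathcal E$. Finally, $T^{-1}\mathcal E\,T=\RR$ for $T=\diag(u+1,1)J$.
\end{proof}

\section{The Center}\label{Cen}

We return to $W=W_{p,n}$ and identify $\DD(W)$ with $\RR$ by means of $\Phi$. Then $C_1=c^2u(u+1)$, and we define $C_2=c^3u^2(u+1)\in\RR$. As differential operators, $C_1$ and $C_2$ have orders four and six, because $\Phi^{-1}(cXU)=\mu X\nu$ has order $2\deg X+2$.

\begin{thm}\label{center}
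We have $\ZZ(W)=\{f\in\CC[u]:f(0)=f(-1)\}$. The assignment $x\mapsto C_1$, $y\mapsto C_2$ induces an isomorphism
$$
\CC[x,y]/(x^3-y^2-c\,xy)\cong\ZZ(W).
$$
\end{thm}

\begin{proof}
The matrices $E_{ij}U$ span $M_2(\CC(u))$ over $\CC(u)$, so the central elements of $\RR$ are its scalar matrices. A scalar $f$ lies in $\RR$ if and only if $f-t$ is divisible by both $u$ and $u+1$ for some $t\in\CC$. This is the first claim.

Next, $C_1^3-C_2^2=c^6u^3(u+1)^2=c\,C_1C_2$. The quotient ring is spanned by the monomials $x^i$ and $x^iy$. Their images have degrees $2i$ and $2i+3$ in $u$, so each degree other than one occurs exactly once. Since $\ZZ(W)$ contains no polynomial of degree one, these images form a basis of $\ZZ(W)$.
\end{proof}

The curve has a node at the origin, and it is rational because $u=C_2/(cC_1)$.

\begin{thm}\label{module}
The $\ZZ(W)$-module $\DD(W)$ is finitely generated and torsion-free. It is not flat, and hence not projective.
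\end{thm}

\begin{proof}
It is torsion-free because $\RR\subset M_2[u]$. Since $\CC[u]=\ZZ(W)+\CC u$, it is generated by $\II$ and the matrices $E_{ij}U$ and $uE_{ij}U$.

The $(2,1)$ entries form a direct summand $u\,\CC[u]E_{21}\cong\CC[u]$ of $\RR$. If $\RR$ were flat, then $\CC[u]$ would be a finitely generated flat module over the Noetherian domain $\ZZ(W)$, and so locally free. Its rank would be one, since it lies in the field of fractions. But $\mathfrak m=u(u+1)\CC[u]$ is a maximal ideal of $\ZZ(W)$, and $\CC[u]/\mathfrak m\,\CC[u]=\CC[u]/(u(u+1))$ has dimension two.
\end{proof}

\section{The Centralizer in the Weyl Algebra}\label{Weyl}

Here we follow the argument of \cite[Section 7]{Z17}, which we include for completeness.

\begin{thm}
Let $W$ be any weight. Suppose that some $C\in\DD(W)$ has scalar and pairwise distinct eigenvalues $\Lambda_w(C)$. Then $\DD(W)$ is the centralizer in $\mathbf D$ of $C$, and also of $\ZZ(W)$.
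\end{thm}

\begin{proof}
Expanding $P\in M_N[x]$ in the basis $\{Q_k\}$, we see that $PC=\Lambda_w(C)P$ if and only if $P\in M_NQ_w$. If $D\in\mathbf D$ commutes with $C$, then $P=Q_wD$ satisfies this equation for each $w$, so $D\in\DD(W)$. Conversely, each element of $\DD(W)$ commutes with $\ZZ(W)$, which contains $C$.
\end{proof}

\begin{cor}
For the weights $W_{p,n}$ and $\widetilde W$, the algebra of differential operators is the centralizer of its center in $\mathbf D$.
\end{cor}

\begin{proof}
For $W_{p,n}$ take $C=C_1$, whose eigenvalues \eqref{gamma} increase strictly with $w$. For $\widetilde W$ take the operator with eigenvalue $(w+\kappa)(w+\kappa+1)\II\in\mathcal E$.
\end{proof}

\end{document}
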